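\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newproof{proof}{Proof}

\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\begin{frontmatter}

\title{Ap\'{e}ry Polynomials of Complete Intersection Numerical Semigroup Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the matrix of a rectangle of a flat numerical semigroup algebra is always
triangular, up to a permutation of indices. Hence every flat rectangular algebra is a complete
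intersection, which answers two questions of Huang and Jafari. More generally, we give a
numerical condition on the generating polynomial of the Ap\'{e}ry numbers that is necessary and
sufficient for a flat algebra to be a complete intersection. It rests on the theorem that a
numerical semigroup ring with the Hilbert series of a graded complete intersection is itself a
complete intersection.
\end{abstract}

\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\kappa$ be a field. An inclusion $S\subset S'$ of numerical semigroups makes
$R'=\kappa[\![\bu^{S'}]\!]$ an algebra over $R=\kappa[\![\bu^{S}]\!]$. It is called a numerical
semigroup algebra and is written $R'/R$. Following Huang and Jafari \cite{HJ}, we say that $R'/R$
is a \emph{complete intersection} if it is flat and the kernel of a local surjection
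\[
\hat{\pi}\colon R[\![Y_1,\ldots,Y_n]\!]\to R'
\]
of $R$-algebras is generated by $n$ elements. For $R=\kappa[\![\bu^s]\!]$, this is the usual
complete intersection property of the ring $R'$. Our purpose is to recognize the property from
the Ap\'{e}ry numbers of the algebra, without computing the kernel.

The Ap\'{e}ry numbers form a \emph{rectangle} if they are listed without repetition by the sums
$\ell_1s_1+\cdots+\ell_ns_n$ with $0\leq\ell_i<\beta_i$, where $s_1,\ldots,s_n$ generate $S'$
minimally over $S$. In the classical case, rectangles of certain prescribed sizes were shown to
give complete intersections by D'Anna, Micale and Sammartano \cite{DMS}; see also \cite{GH}.
Huang and Jafari attach a square matrix to an arbitrary rectangle of a flat algebra. Their main
theorem says that the algebra is a complete intersection if this matrix is non-singular
\cite[Theorem~4.9]{HJ}. They prove that the matrix can be made triangular for $n\leq 3$, and they
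obtain the complete intersection property for $n=4$ when $R=\kappa[\![\bu^s]\!]$ with
$s\in\langle s_1,\ldots,s_4\rangle$ \cite[Section~5]{HJ}. They ask whether all flat rectangular
algebras are complete intersections, and whether their matrices are always non-singular
\cite[Questions~4.13]{HJ}. Theorem~\ref{thm:box} answers both questions affirmatively, for every
$n$ and every $R$.

A complete intersection need not be rectangular, so one would like a condition that is necessary
as well as sufficient. Our main result, Theorem~\ref{thm:main}, provides one. A flat algebra with
set of Ap\'{e}ry numbers $A$ is a complete intersection if and only if
\[
\sum_{w\in A}x^w=\frac{(1-x^{b_1})\cdots(1-x^{b_n})}{(1-x^{a_1})\cdots(1-x^{a_n})}
\]
for positive integers $a_i$ and $b_j$ such that, for every $k$, any $k$ of the $a_i$ generate a
monoid containing at least $k$ of the $b_j$. A rectangle is the special case $a_i=s_i$ and
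$b_i=\beta_is_i$. In general, the $a_i$ and $b_j$ are not assumed to be degrees of generators or
relations of the algebra.

The proof leads to a question of Stanley \cite[p.~64]{St}: when is a graded algebra with the
Hilbert series of a complete intersection actually a complete intersection? This can fail even for
normal Gorenstein toric domains \cite[Example~3.9]{St}. We show in Theorem~\ref{thm:hilbert} that
it never fails for numerical semigroup rings. Ciolan, Garc\'{\i}a-S\'{a}nchez and Moree \cite{CGM}
conjecture more, namely that it suffices for all zeros of the Hilbert series to be roots of unity.
Their conjecture is known in embedding dimension at most four \cite{He,Ni,Xi} and for some special
classes \cite{BHM,CGHM}. Our theorem holds in every embedding dimension, but its hypothesis is
stronger, and we do not settle the conjecture.

The contents of the sections are as follows. Section~\ref{sec:apr} attaches to a flat algebra a
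single numerical semigroup with the same Ap\'{e}ry numbers. Section~\ref{sec:rectangle} determines
the structure of flat rectangular algebras. Section~\ref{sec:hilbert}, which is independent of
Section~\ref{sec:rectangle}, contains the theorem on Hilbert series and the general criterion.
Section~\ref{sec:cyclotomic} states exactly what separates the criterion from the conjecture.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Ap\'{e}ry Polynomials}\label{sec:apr}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Rational exponents are allowed in \cite{HJ}, but rescaling the variable does not change an
algebra. So by a numerical semigroup we mean a non-zero submonoid of $\N=\{0,1,2,\ldots\}$. For
an algebra $R'/R$ given by $S\subset S'$, we always normalize so that
\[
\gcd S'=1,\qquad\text{and we set}\qquad d:=\gcd S.
\]

\begin{defn}[Ap\'{e}ry polynomial]
An element $w\in S'$ is an Ap\'{e}ry number of $R'/R$ if $w-s\notin S'$ for all non-zero
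$s\in S$. We write $A$ for the finite set of Ap\'{e}ry numbers, and call
$A(x):=\sum_{w\in A}x^w$ the Ap\'{e}ry polynomial of $R'/R$.
\end{defn}

Since $S'=S+A$, the set $A$ meets every residue class modulo $d$. We use the following criterion
\cite[Lemma~3.1 and Proposition~3.5]{HJ}.

\begin{lem}\label{lem:flat}
The algebra $R'/R$ is flat if and only if $A$ has exactly one element in each residue class
modulo $d$. In that case, the monomials $\bu^w$ with $w\in A$ form a basis of $R'$ over $R$.
\end{lem}

A \emph{graded complete intersection} over a field $K$ is an algebra
$K[X_1,\ldots,X_m]/(f_1,\ldots,f_n)$, where $X_i$ has degree $a_i>0$ and $f_1,\ldots,f_n$ is a
regular sequence of forms of degrees $b_j>0$. It is Cohen-Macaulay of dimension $m-n$, and its
Hilbert series is
\[
\frac{(1-x^{b_1})\cdots(1-x^{b_n})}{(1-x^{a_1})\cdots(1-x^{a_m})}.
\]
A finitely generated positively graded $K$-algebra is of this form if and only if its localization
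at the homogeneous maximal ideal is a complete intersection. The property is unaffected, in both
directions, by extending the field and by factoring out a homogeneous non-zero-divisor of positive
degree. See \cite[Sections~1.5 and~2.3]{BH}. For a numerical semigroup $T$, we denote by $K[T]$
the graded subalgebra of $K[\bu]$ spanned by the $\bu^t$ with $t\in T$. Its Hilbert series is
$H_T(x):=\sum_{t\in T}x^t$.

Let $\fm$ be the maximal ideal of $R$. The fiber $R'/\fm R'$ has the $\kappa$-basis
$\{\bu^w\,|\,w\in A\}$. The product of $\bu^w$ and $\bu^{w'}$ in the fiber is $\bu^{w+w'}$ if
$w+w'\in A$, and is zero otherwise. So the fiber is a graded Artinian algebra which depends only
on the set $A$, and its Hilbert series is $A(x)$.

\begin{prop}\label{prop:reduce}
Let $R'/R$ be flat and let $T:=S'+d\N$. Then $H_T(x)=A(x)/(1-x^d)$, and the following conditions
are equivalent.
\begin{itemize}
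\item[(a)] $R'/R$ is a complete intersection.
\item[(b)] $R'/\fm R'$ is a complete intersection.
\item[(c)] $\kappa[T]$ is a complete intersection.
\end{itemize}
\end{prop}
\begin{proof}
Let $J$ be the kernel of a local surjection $R[\![Y_1,\ldots,Y_n]\!]\to R'$. Since $R'$ is flat
over $R$, the kernel of the induced surjection $\kappa[\![Y_1,\ldots,Y_n]\!]\to R'/\fm R'$ is
$J/\fm J$. By Nakayama's lemma, $J$ and $J/\fm J$ have the same minimal number of generators.
The fiber is Artinian, so it is a complete intersection exactly when this number is $n$. Hence
(a) and (b) are equivalent.

From $S\subset d\N$ we get $T=A+S+d\N=A+d\N$. By Lemma~\ref{lem:flat}, each element of $T$ is
$w+kd$ for unique $w\in A$ and $k\in\N$. This gives the formula for $H_T$, and shows that
$T\setminus(d+T)=A$. Therefore $\kappa[T]/(\bu^d)$ is isomorphic to the fiber. As $\bu^d$ is a
non-zero-divisor of $\kappa[T]$, conditions (b) and (c) are equivalent. \qed
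\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Rectangles}\label{sec:rectangle}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Minimality of the generators plays no role in our argument, so we drop it from the definition.

\begin{defn}[box]
Let $s_1,\ldots,s_n$ be positive integers and let $\beta_1,\ldots,\beta_n\geq 2$ be integers. The
set $A$ is a box with edges $s_1,\ldots,s_n$ and size $\beta_1\times\cdots\times\beta_n$ if the
sums $\ell_1s_1+\cdots+\ell_ns_n$ with $0\leq\ell_i<\beta_i$ are distinct and make up $A$.
\end{defn}

A rectangle in the sense of \cite{HJ} is a box whose edges are the minimal generators of $S'$ over
$S$, that is, the exponents of the minimal monomials of $R'/R$. Assume that $R'/R$ is flat and
that $A$ is a box. By Lemma~\ref{lem:flat}, there are unique expressions
\begin{equation}\label{eq:relation}
\beta_is_i=t_i+\beta_{i1}s_1+\cdots+\beta_{in}s_n,\qquad t_i\in S,\quad 0\leq\beta_{ij}<\beta_j.
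\end{equation}
In the notation of \cite{HJ}, the matrix of the box is
\[
\log_\bY\bZ:=\operatorname{diag}(\beta_1,\ldots,\beta_n)-(\beta_{ij}).
\]

Reduced modulo $d$, the box factors the group $\Z/d\Z$ into arithmetic progressions. Haj\'{o}s
\cite{Ha} proved that, in such a factorization of a finite abelian group, one of the progressions
is a subgroup; see also \cite{SS}. We only need cyclic groups, for which there is a short
classical argument. We recall it.

\begin{lem}\label{lem:hajos}
Let $g_1,\ldots,g_n$ be elements of a finite cyclic group $G$ and let
$\beta_1,\ldots,\beta_n\geq 2$. Assume that each element of $G$ is uniquely of the form
$\sum\ell_jg_j$ with $0\leq\ell_j<\beta_j$. After a permutation of indices, the set
\[
G_i:=\{\ell_1g_1+\cdots+\ell_ig_i\,|\,0\leq\ell_j<\beta_j\}
\]
is a subgroup of $G$ for every $i$.
\end{lem}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $n\geq 1$ and choose an injective
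homomorphism $\chi\colon G\to\CC^\times$. Since $G$ is not trivial,
\[
0=\sum_{g\in G}\chi(g)=\prod_{j=1}^n\bigl(1+\chi(g_j)+\cdots+\chi(g_j)^{\beta_j-1}\bigr).
\]
We may assume that the first factor vanishes. Then $\chi(g_1)^{\beta_1}=1$, so $\beta_1g_1=0$ and
$G_1$ is a subgroup of order $\beta_1$. The sums $\sum_{j\geq 2}\ell_jg_j$ with
$0\leq\ell_j<\beta_j$ represent all $\beta_2\cdots\beta_n$ elements of $G/G_1$, hence each of them
once. The induction hypothesis for $G/G_1$ finishes the proof. \qed
\end{proof}

\begin{thm}\label{thm:box}
Let $R'/R$ be a flat algebra whose Ap\'{e}ry numbers form a box, for instance a rectangle. After a
permutation of indices, $\beta_{ij}=0$ for all $j\geq i$. Thus $\log_\bY\bZ$ is triangular with
determinant $\beta_1\cdots\beta_n=d$. The algebra is a complete intersection, defined by
\[
f_i:=Y_i^{\beta_i}-\bu^{t_i}Y_1^{\beta_{i1}}\cdots Y_{i-1}^{\beta_{i,i-1}},\qquad 1\leq i\leq n.
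\]
\end{thm}
\begin{proof}
By Lemma~\ref{lem:flat}, the classes of $s_1,\ldots,s_n$ in $\Z/d\Z$ satisfy the hypothesis of
Lemma~\ref{lem:hajos}. In particular, $\beta_1\cdots\beta_n=d$. Order the indices as in that
lemma and let $G_0=0$. The group $G_i/G_{i-1}$ has order $\beta_i$, so the class of $\beta_is_i$
lies in $G_{i-1}$. In other words,
\[
\beta_is_i\equiv\ell_1s_1+\cdots+\ell_{i-1}s_{i-1}\pmod d
\]
for some $0\leq\ell_j<\beta_j$. Since $d$ divides $t_i$, the Ap\'{e}ry numbers
$\sum_{j<i}\ell_js_j$ and $\sum_j\beta_{ij}s_j$ are congruent modulo $d$. They are equal by
flatness. Expressions in the box are unique, so $\beta_{ij}=0$ for $j\geq i$.

Each $f_i$ is monic in $Y_i$ with coefficients in $R[Y_1,\ldots,Y_{i-1}]$. Hence the monomials
$Y_1^{\ell_1}\cdots Y_n^{\ell_n}$ with $0\leq\ell_i<\beta_i$ form an $R$-basis of
$R[Y_1,\ldots,Y_n]/(f_1,\ldots,f_n)$. By (\ref{eq:relation}), the assignment
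$Y_i\mapsto\bu^{s_i}$ defines a homomorphism from this $R$-algebra to $R'$. It carries a basis to
a basis, so it is an isomorphism. Completing at the ideal $(\fm,Y_1,\ldots,Y_n)$, we obtain
$R[\![Y_1,\ldots,Y_n]\!]/(f_1,\ldots,f_n)\simeq R'$. \qed
\end{proof}

The theorem yields a complete list of these algebras.

\begin{cor}\label{cor:tower}
Let $s_1,\ldots,s_n$ be positive integers and let $\beta_1,\ldots,\beta_n\geq 2$. The following
conditions are equivalent.
\begin{itemize}
\item[(a)] $R'/R$ is flat, and $A$ is a box with edges $s_1,\ldots,s_n$ and size
$\beta_1\times\cdots\times\beta_n$.
\item[(b)] $S'=S+\langle s_1,\ldots,s_n\rangle$ and, after a permutation of indices,
\[
\beta_i=d_{i-1}/d_i\qquad\text{and}\qquad\beta_is_i\in S+\langle s_1,\ldots,s_{i-1}\rangle
\]
for all $i$, where $d_i:=\gcd(d,s_1,\ldots,s_i)$.
\end{itemize}
\end{cor}
\begin{proof}
Assume (a) and order the indices as in the proof of Theorem~\ref{thm:box}. The subgroup $G_i$ is
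generated by the classes of $s_1,\ldots,s_i$, so its order $\beta_1\cdots\beta_i$ equals $d/d_i$.
The other assertions of (b) follow from $S'=S+A$ and from the theorem.

Assume (b), and let $A'$ be the set of sums $\sum\ell_is_i$ with $0\leq\ell_i<\beta_i$. There are
$\beta_1\cdots\beta_n=d$ such expressions, because $d_n=\gcd S'=1$. Reducing the coefficients of
$s_n,s_{n-1},\ldots,s_1$ in this order, we see that $S'=S+A'$. Hence $A\subset A'$. But $A$ meets
all $d$ residue classes. So the $d$ sums are distinct, $A=A'$, and the algebra is flat by
Lemma~\ref{lem:flat}. \qed
\end{proof}

For $S=d\N$, condition (b) says that $d,s_1,\ldots,s_n$ is a telescopic sequence generating $S'$.
The semigroups generated by telescopic sequences are the free numerical semigroups, whether or not
the sequence is required to be minimal \cite{Sh}. Thus a numerical semigroup is free if and only
if its Ap\'{e}ry set with respect to some non-zero element is a box.

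%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Hilbert Series}\label{sec:hilbert}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The set $A$ is a box exactly when $A(x)$ is the Hilbert series of an algebra
$\kappa[X_1,\ldots,X_n]/(X_1^{\beta_1},\ldots,X_n^{\beta_n})$. In this section, the powers of the
variables are replaced by an arbitrary regular sequence of forms. The idea is to pass to general
forms of the same degrees, and to show that these define the semigroup ring itself.

Given finite lists $(a_i)$ and $(b_j)$ of positive integers and a set $I$ of indices of the first
list, we write
\[
\langle a_I\rangle:=\sum_{i\in I}\N a_i\qquad\text{and}\qquad
\nu(I):=\#\{j\,|\,b_j\in\langle a_I\rangle\}.
\]
For a positive integer $s$, we put
\[
e_s:=\#\{j\,|\,b_j=s\}-\#\{i\,|\,a_i=s\},
\]
so that $\prod_j(1-x^{b_j})/\prod_i(1-x^{a_i})=\prod_s(1-x^s)^{e_s}$.

We need two known facts, and include their proofs. The first is a standard argument in the theory
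of weighted complete intersections. It is used by Gatzweiler, Levic\'{a}n-Santib\'{a}\~{n}ez and
Yoshida \cite[Section~3]{GLY}, following Iano-Fletcher and Pizzato, Sano and Tasin.

\begin{lem}\label{lem:general}
Let $K$ be an algebraically closed field and grade $K[X_0,\ldots,X_n]$ by $\deg X_i=a_i$. For a
non-empty set $I\subset\{0,\ldots,n\}$, let $O_I$ be the set of points of $K^{n+1}$ whose non-zero
coordinates are exactly those indexed by $I$. There are forms $f_1,\ldots,f_n$ of degrees
$b_1,\ldots,b_n$, possibly zero, whose common zero set $V$ satisfies
\[
1\leq\dim(V\cap O_I)\leq|I|-\nu(I)
\]
whenever $V\cap O_I$ is not empty.
\end{lem}
\begin{proof}
Suppose that $f_1,\ldots,f_{j-1}$ have been chosen, with common zero set $V_{j-1}$. Consider a set
$I$ with $b_j\in\langle a_I\rangle$ and an irreducible component $C$ of $V_{j-1}\cap O_I$. Some
monomial of degree $b_j$ involves only variables indexed by $I$, and it vanishes nowhere on $C$.
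So the forms of degree $b_j$ vanishing on $C$ make up a proper subspace. There are finitely many
pairs $(I,C)$ and $K$ is infinite. Hence we can choose $f_j$ outside all these subspaces.

We have $\dim O_I=|I|$, and the dimension of $V_j\cap O_I$ drops at each step with
$b_j\in\langle a_I\rangle$, until the set is empty. This proves the upper bound. If
$(z_i)\in V\cap O_I$, then $V\cap O_I$ contains the infinitely many points $(\lambda^{a_i}z_i)$
with $\lambda\in K^\times$. This proves the lower bound. \qed
\end{proof}

The second fact appears in \cite{CGHM}.

\begin{lem}\label{lem:gap}
Let $T$ be a numerical semigroup with $H_T(x)=\prod_s(1-x^s)^{e_s}$. Then $e_s=0$ for all
$s\notin T$.
\end{lem}
\begin{proof}
Otherwise, take the least $s\notin T$ with $e_s\neq 0$. Since $T$ is closed under addition, all
exponents occurring in the power series $\prod_{t<s}(1-x^t)^{e_t}$ belong to $T$. So the
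coefficient of $x^s$ in $H_T(x)$ is $-e_s\neq 0$, contrary to $s\notin T$. \qed
\end{proof}

\begin{thm}\label{thm:hilbert}
For a numerical semigroup $T$ with $\gcd T=1$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] $\kappa[T]$ is a complete intersection.
\item[(b)] $H_T(x)$ is the Hilbert series of a graded complete intersection over some field.
\item[(c)] There are positive integers $a_0,\ldots,a_n$ and $b_1,\ldots,b_n$ such that
\[
H_T(x)=\frac{(1-x^{b_1})\cdots(1-x^{b_n})}{(1-x^{a_0})(1-x^{a_1})\cdots(1-x^{a_n})}
\]
and $\nu(I)\geq|I|-1$ for all $I\subset\{0,\ldots,n\}$.
\end{itemize}
\end{thm}
\begin{proof}
Clearly (a) implies (b). Assume (b). Since $H_T$ has a simple pole at $1$, the complete
intersection has dimension one. So it has variables $X_0,\ldots,X_n$ of degrees $a_i$ and
relations $f_1,\ldots,f_n$ of degrees $b_j$. Setting $X_i=0$ for all $i\notin I$ kills every $f_j$
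with $b_j\notin\langle a_I\rangle$. The resulting quotient ring has dimension at least
$|I|-\nu(I)$ by Krull's theorem. Hence $|I|-\nu(I)\leq 1$, which is (c).

Assume (c). Let $K$ be an algebraic closure of $\kappa$. Choose $f_1,\ldots,f_n$ and $V$ as in
Lemma~\ref{lem:general}, and let
\[
B:=K[X_0,\ldots,X_n]/(f_1,\ldots,f_n).
\]
The lemma and (c) give $\dim B\leq 1$. Therefore $f_1,\ldots,f_n$ is a regular sequence, and $B$
is Cohen-Macaulay of dimension one with Hilbert series $H_T$. In particular,
\begin{equation}\label{eq:thin}
\dim_KB_s=1\ \text{ for } s\in T,\qquad B_s=0\ \text{ for } s\notin T.
\end{equation}
Choose a non-zero point $(z_i)\in V$, say in $O_I$. Put $U:=\langle a_I\rangle$ and $c:=\gcd U$.
The substitution $X_i\mapsto z_i\bu^{a_i}$ defines a surjection of graded algebras
\[
\varphi\colon B\to K[U].
\]
Its kernel $\fp$ is a homogeneous minimal prime of $B$, and $U\subset T$ by (\ref{eq:thin}). We
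prove that $\varphi$ is an isomorphism by showing that (1) elements outside $\fp$ are
non-zero-divisors, (2) $T\cap c\Z=U$, and (3) $c=1$.

{\bf Step 1.} Suppose that $B$ has a minimal prime $\fq\neq\fp$. It is homogeneous, so there are
homogeneous elements $g\in\fp\setminus\fq$ and $h\in\fq\setminus\fp$. Both have positive degree.
Replacing them by suitable powers, we may assume that their degrees are equal. They are linearly
independent, which contradicts (\ref{eq:thin}). Hence $\fp$ is the only minimal prime. Since $B$
is Cohen-Macaulay, $\fp$ is the only associated prime, and elements outside $\fp$ are
non-zero-divisors.

{\bf Step 2.} Let $s\in T\cap c\Z$, and choose a non-zero $g\in B_s$ and an index $i\in I$. All
large multiples of $c$ lie in $U$, so $s+ka_i\in U$ for some $k\in\N$. Thus $\varphi$ is not zero
on $B_{s+ka_i}$. Since $X_i\notin\fp$, Step~1 shows that $X_i^kg\neq 0$. By (\ref{eq:thin}), this
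element spans $B_{s+ka_i}$. It follows that $\varphi(X_i^kg)\neq 0$, so $\varphi(g)\neq 0$ and
$s\in U$. Therefore $T\cap c\Z=U$.

{\bf Step 3.} Suppose that $c>1$, and let $\zeta\in\CC$ be a primitive $c$-th root of unity. As
$\N\setminus T$ is finite, $(1-x)H_T(x)$ is a polynomial. So the order of $H_T$ at $\zeta$, which
is $\sum_{c\mid s}e_s$, is non-negative. By Lemma~\ref{lem:gap} and Step~2, only elements $s$ of
$U$ contribute to this sum. Hence
\[
0\leq\sum_{c\mid s}e_s=\#\{j\,|\,b_j\in U\}-\#\{i\,|\,a_i\in U\}\leq\nu(I)-|I|.
\]
But $V\cap O_I$ is not empty, so $|I|-\nu(I)\geq 1$ by Lemma~\ref{lem:general}. This
contradiction shows that $c=1$.

By Steps~2 and~3, $U=T$. Now $\varphi$ is a surjection between graded algebras with the same
Hilbert series, hence an isomorphism. So $K[T]$ is a complete intersection, and therefore so is
$\kappa[T]$. \qed
\end{proof}

We come to the main result. Over $\CC$, the equivalence of its conditions (b) and (c) follows from
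\cite[Proposition~3.3]{GLY}. What is new is that they imply (a).

\begin{thm}\label{thm:main}
For a flat numerical semigroup algebra $R'/R$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] $R'/R$ is a complete intersection.
\item[(b)] The Ap\'{e}ry polynomial $A(x)$ is the Hilbert series of a graded complete intersection
over some field.
\item[(c)] There are positive integers $a_1,\ldots,a_n$ and $b_1,\ldots,b_n$ such that
\begin{equation}\label{eq:quotient}
A(x)=\frac{(1-x^{b_1})\cdots(1-x^{b_n})}{(1-x^{a_1})\cdots(1-x^{a_n})}
\end{equation}
and $\nu(I)\geq|I|$ for all $I\subset\{1,\ldots,n\}$.
\end{itemize}
\end{thm}
\begin{proof}
If (a) holds, the fiber is a graded complete intersection by Proposition~\ref{prop:reduce}. This
gives (b). A complete intersection as in (b) is Artinian, so it has as many relations as
variables. As in the previous proof, setting the variables outside $I$ equal to zero gives
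$|I|-\nu(I)\leq 0$. This is (c).

Assume (c). Let $T=S'+d\N$ and $a_0:=d$. By Proposition~\ref{prop:reduce}, we have
$H_T(x)=A(x)/(1-x^{a_0})$. For $I\subset\{0,\ldots,n\}$,
\[
\nu(I)\geq\nu(I\setminus\{0\})\geq|I\setminus\{0\}|\geq|I|-1.
\]
By Theorem~\ref{thm:hilbert}, the ring $\kappa[T]$ is a complete intersection. So is $R'/R$, by
Proposition~\ref{prop:reduce}. \qed
\end{proof}

The inequalities in (c) hold if and only if $\sum_{0<s\in U}e_s\geq 0$ for every submonoid $U$ of
$\N$. Indeed, one takes $I=\{i\,|\,a_i\in U\}$ for one direction and $U=\langle a_I\rangle$ for
the other. The integers $e_s$ are determined by $A(x)$. So it is enough to test (c) on any single
expression (\ref{eq:quotient}).

\begin{example}
The algebra $\kappa[\![\bu^4,\bu^6,\bu^{15}]\!]/\kappa[\![\bu^{10},\bu^{15}]\!]$ has $d=5$ and
$A=\{0,4,6,8,12\}$, so it is flat. Since $5$ is prime and $A$ is not an arithmetic progression,
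$A$ is not a box. However,
\[
A(x)=\frac{(1-x^{10})(1-x^{12})}{(1-x^4)(1-x^6)}.
\]
The number $12$ lies in both $\langle 4\rangle$ and $\langle 6\rangle$, and
$10,12\in\langle 4,6\rangle$. By Theorem~\ref{thm:main}, the algebra is a complete intersection.
\end{example}

The arithmetic progressions in a box can now be replaced by the Ap\'{e}ry sets of arbitrary
complete intersections. No gluing condition among the pieces is required.

\begin{cor}
Let $R'/R$ be flat. Assume that $A(x)=A_1(x^{c_1})\cdots A_r(x^{c_r})$, where the $c_k$ are
positive integers and each $A_k(x)$ is the Ap\'{e}ry polynomial of some complete intersection
numerical semigroup algebra. Then $R'/R$ is a complete intersection.
\end{cor}
\begin{proof}
Multiply the degrees in the fiber of the $k$-th algebra by $c_k$. The tensor product of these
fibers is a graded complete intersection with Hilbert series $A(x)$, so Theorem~\ref{thm:main}
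applies. \qed
\end{proof}

Without flatness, conditions (b) and (c) do not even force the fiber to be a complete
intersection.

\begin{example}
The algebra $\kappa[\![\bu^3,\bu^5,\bu^7]\!]/\kappa[\![\bu^{17},\bu^{19}]\!]$ of
\cite[Example~5.4]{HJ} is rectangular but not flat. Its Ap\'{e}ry polynomial
\[
A(x)=(1+x^3+x^6+x^9)(1+x^5)(1+x^7)
\]
satisfies (b) and (c). In degrees below $17$, the defining ideal of the fiber in
$\kappa[X_1,X_2,X_3]$ agrees with that of $\kappa[\bu^3,\bu^5,\bu^7]$. The latter ideal has height
two and is minimally generated by
\[
X_2^2-X_1X_3,\qquad X_1^4-X_2X_3,\qquad X_3^2-X_1^3X_2,
\]
of degrees $10$, $12$ and $14$. The ideal of the fiber has height three, so it needs a fourth
generator.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Cyclotomic Algebras}\label{sec:cyclotomic}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It is natural to ask whether the inequalities in Theorem~\ref{thm:main}(c) are redundant.

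\begin{defn}[cyclotomic algebra]
A flat numerical semigroup algebra is cyclotomic if all complex roots of its Ap\'{e}ry polynomial
are roots of unity.
\end{defn}

The polynomial $A(x)$ is monic with integer coefficients, and $A(1)\neq 0$. For a cyclotomic
algebra, it is therefore a product of cyclotomic polynomials
$\Phi_k(x)=\prod_{s\mid k}(1-x^s)^{\mu(k/s)}$ with $k\geq 2$. So a flat algebra is cyclotomic if
and only if $A(x)$ has an expression (\ref{eq:quotient}).

The conjecture of \cite{CGM} is equivalent to the assertion that every cyclotomic algebra is a
complete intersection. One direction is Proposition~\ref{prop:reduce}, and the other is the case
$R=\kappa[\![\bu^s]\!]$. The semigroup $S'+d\N$ is generated by $d$ and the exponents of the
minimal monomials. Hence the known cases of embedding dimension at most four \cite{He,Ni,Xi} give
the assertion for algebras with at most three minimal monomials.

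For any cyclotomic algebra and any non-empty $I$, the quotient (\ref{eq:quotient}) has no pole at
a root of unity of order $\gcd\langle a_I\rangle$. So at least $|I|$ of the $b_j$ lie in the
\emph{group} generated by $\{a_i\,|\,i\in I\}$. By Theorem~\ref{thm:main}, the algebra is a
complete intersection exactly when the same is true, for every $I$, of the \emph{monoid} generated
by this set. Consequently, the conjecture is equivalent to an affirmative answer to the following
question, which we leave open.

\begin{question}
Suppose that (\ref{eq:quotient}) is the Ap\'{e}ry polynomial of a flat numerical semigroup
algebra. Does $\nu(I)\geq|I|$ hold for every $I\subset\{1,\ldots,n\}$?
\end{question}

\end{document}
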